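\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Df}{Definition}[section]
\newtheorem{Te}[Df]{Theorem}
\newtheorem{Po}[Df]{Proposition}
\newtheorem{Cr}[Df]{Corollary}
\newtheorem{Lm}[Df]{Lemma}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\spn}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title{$N$-Koszul algebras with three relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study graded algebras $A$ having three homogeneous relations of the same degree $N$. For $N\geq 4$, we prove that $A$ is $N$-Koszul as soon as its Koszul complex is exact in homological degree 2. This extends criteria due to Berger for one relation and to Marcos and Volkov for two relations. The range is optimal: the criterion fails for three quadratic or cubic relations, and for four or more relations of any degree.
\end{abstract}
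\maketitle

\section{Introduction}
Let $V$ be a finite-dimensional vector space over a field $k$, let $R\subseteq V^{\otimes N}$ with $N\geq 2$, and let $A=T(V)/(R)$. We omit tensor symbols inside $T(V)$ and we put
$$W_m=\bigcap_{i+N+j=m}V^iRV^j,\qquad W=W_{N+1}.$$
The algebra $A$ is \emph{$N$-Koszul}~\cite{B1} if its Koszul complex
$$\cdots\longrightarrow A\otimes W_{2N}\stackrel{\delta_4}{\longrightarrow}A\otimes W\stackrel{\delta_3}{\longrightarrow}A\otimes R\stackrel{\delta_2}{\longrightarrow}A\otimes V\stackrel{\delta_1}{\longrightarrow}A\longrightarrow 0$$
is exact in all positive degrees. Exactness in degree 1 is automatic, so the first real requirement is
\begin{equation}\tag{E}\label{E}
\ker\delta_2=\operatorname{im}\delta_3 .
\end{equation}
It says that $\mathrm{Tor}_3^A(k,k)$ is concentrated in degree $N+1$.

When $R$ is small, this first requirement may imply all the others. For $\dim R=1$, Berger~\cite{B2} deduced from Gerasimov's distributivity theorem~\cite{Ge} that $A$ is $N$-Koszul if and only if
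\begin{equation}\label{ec}
RV^m\cap V^mR\subseteq V^{m-1}RV\quad\text{for } 2\leq m\leq N-1 ,
\end{equation}
and these inclusions follow from (\ref{E}). See also~\cite{Di,MV1}. For $\dim R=2$ and $N\geq 3$, Marcos and Volkov~\cite{MV2} proved that (\ref{E}) implies Koszulity, by classifying the Veronese rings and bimodules of the dual algebra. To our knowledge, no such criterion was available for more relations. Our main result is the following.

\begin{Te}\label{main}
Assume that $\dim R=3$ and $N\geq 4$. Then $A$ is $N$-Koszul if and only if $\mathrm{Tor}_3^A(k,k)$ is concentrated in degree $N+1$. In this case the global dimension of $A$ is $2$, $3$ or infinite.
\end{Te}

Neither hypothesis can be relaxed.

\begin{Te}\label{sharp}
There is an algebra with $r$ independent relations of degree $N$ which satisfies \emph{(\ref{E})} and is not $N$-Koszul, in each of the following cases:

\emph{(i)} $r\geq 4$ and $N\geq 2$,

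\emph{(ii)} $r=3$ and $N=2$,

\emph{(iii)} $r=3$, $N=3$, and the characteristic of $k$ is not $2$ or $3$.
\end{Te}

With the known cases $r\leq 2$, this gives the whole range of the criterion.

\begin{Cr}
Let $N\geq 3$ and let $k$ have characteristic $\neq 2,3$. Condition \emph{(\ref{E})} characterises the $N$-Koszul algebras among the algebras with $r$ relations of degree $N$ if and only if $r\leq 2$, or $r=3$ and $N\geq 4$.
\end{Cr}

Unlike (\ref{ec}), condition (\ref{E}) involves all internal degrees. This cannot be avoided: for two relations already, no range of degrees depending only on $N$ and $\dim V$ is sufficient (Proposition~\ref{nofinite}).

Our proof does not use Veronese rings. In Section 2, we show that (\ref{E}) confines $\ker\delta_3$ to a \emph{recurrent} part of $R$. Section 3 gives two sufficient conditions for Koszulity in infinite global dimension. In Section 4, we use (\ref{E}) to divide an element of $\ker\delta_3$ repeatedly along a point module, in the sense of~\cite{ATV}, until its degree becomes negative. Section 5 treats the delicate case $\dim W=2$, and Section 6 completes the proof of Theorem~\ref{main}. Section 7 contains the counterexamples.

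\section{Recurrent spaces of relations}
Both Koszulity and (\ref{E}) are unchanged by extending $k$ or by replacing $A$ by $A^{op}$. So each statement below has a \emph{mirror} statement, and the following assumptions are harmless.

\smallskip
\emph{In Sections 2--6, $k$ is algebraically closed, $\dim R=3$, $N\geq 4$, and \emph{(\ref{E})} holds.}
\smallskip

We write $\spn{\ }$ for linear span and $\parallel$ for proportionality. For $\alpha\in V^*$ and $t\in V^m$, we denote by $\alpha\cdot t$ and $t\cdot\alpha$ the contractions of the first and of the last letter of $t$. We put $t\cdot\alpha\beta=(t\cdot\alpha)\cdot\beta$. For a tensor or a subspace $T$, let $\partial T$ and $T\partial$ be the spans of $V^*\cdot T$ and $T\cdot V^*$. The \emph{left rank} and \emph{right rank} of $t$ are $\dim\partial t$ and $\dim t\partial$. We say that $t$ \emph{begins with} $v\in V$ if $t\in vV^{m-1}$, and similarly at the end. The \emph{support} of $T$ in some consecutive positions is the span of the contractions of all the other letters. Note that an equality $vu=uc\neq0$, with $v,c\in V$, forces $u$ to be a multiple of a power of $v$.

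Let $d:A\otimes V^m\to A\otimes V^{m-1}$ be given by $d(z\otimes vt)=zv\otimes t$. It commutes with right contractions, and $\delta_i$ is $d$ for $i$ odd and $d^{N-1}$ for $i$ even. Since $\delta_4$ is injective on $1\otimes W_{2N}$, injectivity of $\delta_3$ implies that $W_{2N}=0$. Then $A$ is $N$-Koszul of global dimension $\leq3$. Finally, we put $\ann(t)=\{z\in A : zt=0\}$.

The first assertion of the next lemma is due to Berger~\cite{B1}.

\begin{Lm}\label{overlap}
We have $RV^m\cap V^mR=W_{N+m}$ for $1\leq m\leq N-1$. In particular, if $f,g\in R$ are nonzero, $f$ ends with $v$ and $g$ begins with $v$, then $fc\in W$ for some nonzero $c\in V$.
\end{Lm}
\begin{proof}
An element of $RV^m\cap V^mR$, viewed in $A_m\otimes R$, lies in $\ker\delta_2$. By (\ref{E}) it lies in $V^{m-1}W$. Contract the last letter and use induction on $m$. If $f=f'v$ and $g=vg'$, then $f'vg'\in W_{2N-1}$, and we contract its last $N-2$ letters.
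\end{proof}

\begin{Df}
For $T\subseteq R$, put $W(T)=TV\cap VT$. We say that $T$ is left recurrent if $\partial W(T)=T$, right recurrent if $W(T)\partial=T$, and recurrent if both hold.
\end{Df}

If $T$ is right recurrent, then $\partial T=\partial W(T)\partial\subseteq T\partial$. If $T$ is recurrent, then $\partial T=T\partial$, so that the support of $T$, or of $W(T)$, in $j\leq N$ consecutive positions does not depend on these positions. We denote it by $T_{(j)}$, and we call $T_{(1)}$ the \emph{support} of $T$.

Put $\Phi(T)=\partial(W\cap TV)$. The chain $R\supseteq\Phi(R)=\partial W\supseteq\Phi^2(R)\supseteq\cdots$ is stationary from $\Phi^3(R)$ on. Its limit $S$ is the largest left recurrent subspace of $R$, and $W\cap SV=W(S)$. If $\dim S\geq 3-j$, then $\Phi^j(R)=S$. An immediate induction gives $W_{N+j}\subseteq V^j\Phi^j(R)$. We denote by $S'$ the largest right recurrent subspace of $R$.

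\begin{Lm}\label{confine}
We have $\ker\delta_3\subseteq A\otimes W(S)$. In particular $A$ is $N$-Koszul if $S=0$.
\end{Lm}
\begin{proof}
Let $K_j$ be the kernel of $d^{N-j}$ on $A\otimes R$, for $1\leq j\leq N-1$. We claim that $K_j\subseteq A\otimes\Phi^j(R)$. For $j=1$ this follows from (\ref{E}). If $\kappa\in K_{j+1}$, then $\kappa=d\eta$ with $\eta\in A\otimes W$, and $\eta\cdot\beta\in K_j$ for every $\beta\in V^*$. Hence $\eta\in A\otimes(W\cap\Phi^j(R)V)$, which proves the claim. Now if $\xi\in\ker\delta_3$, every $\xi\cdot\beta$ lies in $K_{N-1}\subseteq A\otimes S$.
\end{proof}

\begin{Lm}\label{small}
Let $T$ be right recurrent. If $\dim T=1$, then $T=kx^N$ with $x\in V$. If $\dim T=2$, then $T$ is recurrent or $T=\spn{x^N,ax^{N-1}}$.
\end{Lm}
\begin{proof}
The first case is clear. In the second, assume that $\partial W(T)=kf$. Then $W(T)=U_0f$ and $T=U_0(f\partial)$ for some $U_0\subseteq V$. If $U_0=kv$, the inclusion $\partial T\subseteq T\partial$ forces $T=kv^N$, which is absurd. So $\dim U_0=2$ and $f=ux\in U_0u$. Thus $u\parallel x^{N-1}$ and $x\in U_0$.
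\end{proof}

The tensors $w$ of the next lemma are the twisted potentials of~\cite{DV}.

\begin{Lm}\label{pot}
Let $w\in W(T)$ be such that $\partial w=T$ or $w\partial=T$. Then both equalities hold, and the support $U$ of $T$ has dimension $\dim T$. There is $\sigma\in\mathrm{GL}(U)$ whose tensor powers fix $w$ and preserve $T$. If $\gamma\in U^*$ and $\gamma\cdot w$ is an eigenvector of $\sigma^{\otimes N}$, then $w\cdot\gamma$ is a nonzero multiple of $\gamma\cdot w$.
\end{Lm}
\begin{proof}
Assume $\partial w=T$, and let $U_i$ be the support of $w$ in position $i$. From $w\partial\subseteq\partial w$ we get $U_i\subseteq U_{i+1}$. But $\dim U_1=\dim T\geq\dim w\partial=\dim U_{N+1}$, so equality holds throughout. Write $w=\sum x_if_i=\sum f_i\,\sigma(x_i)$, where $(x_i)$ is a basis of $U$. The operator $vt\mapsto t\sigma(v)$ fixes $w$, and its $(N+1)$-th power is $\sigma^{\otimes(N+1)}$. Finally $\sigma^{\otimes N}(\gamma\cdot w)=(\gamma\sigma^{-1})\cdot w$, so $\gamma\sigma^{-1}\parallel\gamma$, and $\gamma\cdot w=w\cdot(\gamma\sigma^{-1})$.
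\end{proof}

\section{Infinite global dimension}
\begin{Lm}\label{power}
Assume that $x^N\in R$, that $\ker\delta_3\subseteq A\otimes x^{N+1}$, and that $\ann(x^{N-1})=Ax$. Then $A$ is $N$-Koszul of infinite global dimension.
\end{Lm}
\begin{proof}
Applying the last hypothesis $N-1$ times, we get $\ann(x)=Ax^{N-1}$. Thus $\ker\delta_3=Ax^{N-1}\otimes x^{N+1}$. As $\delta_4$ embeds $W_{2N}$ in this space, $W_m=kx^m$ for $m\geq 2N$. The maps $\delta_i$, $i\geq4$, are therefore alternately the right multiplications by $x^{N-1}$ and by $x$, and exactness follows.
\end{proof}

We say that a nonzero right recurrent space $T$ is \emph{regular} if
\begin{equation}\label{reg}
\dim W(T)/(W(T)\cap T_1V)\geq\dim T/T_1\quad\text{for all } T_1\subseteq T .
\end{equation}

\begin{Po}\label{regular}
If $W=W(T)$ with $T$ regular, then $A$ is $N$-Koszul of infinite global dimension.
\end{Po}
\begin{proof}
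Let $(x_i)$ be a basis of $V$ and let $D$ be the free skew field on variables $X_i$. For a $k$-space $Y$, put $Y_D=Y\otimes D$, a right $D$-space. Define the generic contraction by $(t\otimes\lambda)\theta=\sum (t\cdot x_i^*)\otimes X_i\lambda$. It is $D$-linear, and it commutes with $d$ and with left contractions. By the description of the rank of a linear matrix over $D$~\cite{FR}, the rank of $\theta:W_D\to T_D$ is the minimum of $\dim W/W_1+\dim T_1$ over the pairs of $k$-subspaces such that $W_1\partial\subseteq T_1$. So (\ref{reg}) means that this map is onto.

\emph{Step 1: injectivity.} Put $P=\partial W\subseteq T$, and let $L_j$ be the kernel of $\theta^j$ on $T_D$. Assume that $L_j\cap P_D=L_{j+1}\cap P_D$ for some $1\leq j\leq N-1$. Let $f=w\theta\in L_j$ with $w\in W_D$. Every $\gamma\cdot w$ lies in $L_{j+1}\cap P_D$, hence in $L_j$. Thus $w\theta^j=0$, that is $f\in L_{j-1}$. So $L_j=L_{j-1}$, and by descending induction $L_j=0$.

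Consequently, if $L_j\neq0$, the chain $L_j\cap P_D\subset\cdots\subset L_N\cap P_D$ is strictly increasing. Its last term is not $P_D$, because $t\theta^N$ is the polynomial $t$ evaluated at the $X_i$ when $t\in P$. Put $\varepsilon=1$ if $\dim P\leq2$, and $\varepsilon=2$ if $\dim P=3$. Counting dimensions, we obtain
\begin{equation}\label{inj}
L_1=0,\qquad L_{N-\varepsilon}\cap P_D=0 .
\end{equation}
In particular $\theta:W_D\to T_D$ is bijective, since $W\subseteq VT$.

\emph{Step 2: the maps $\theta:(W_{m+1})_D\to(W_m)_D$ are bijective for $m>N$.} Define $Y_N=T_D$ and $Y_{m+1}=\{y\in (V^{m-N}W)_D : y\theta\in Y_m\}$. By induction, $\theta:Y_{m+1}\to Y_m$ is bijective, $\partial Y_{m+1}\subseteq Y_m$, and $(W_m)_D\subseteq Y_m$ for $m>N$. It suffices to prove the reverse inclusion.

Put $l=N+1-\varepsilon$, and let $C$ be the support of $W$ in its first $l$ positions. Let $\psi\in(V^l)^*$ vanish on $C$, and let it act by left contraction. If $m\geq N+l$ and $y\in Y_m$, then $p=\psi\cdot y\theta^{m-N-l}$ lies in $P_D$, and $p\theta^{N-\varepsilon}\in\psi\cdot W_D=0$. By (\ref{inj}), $p=0$, hence $\psi\cdot y=0$. Applying $\theta$, we see that $Y_m\subseteq(CV^{m-l})_D$ for every $m>N$.

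If $\varepsilon=1$, then $C=T$ and we are done. If $\varepsilon=2$, then $T$ is recurrent and $C=T\partial=\partial T$. We have $T_D\theta=\partial(W_D\theta)=C_D$, and $\theta$ is injective on $C_D$ because $L_2=0$. So $\theta$ embeds $(CV\cap VC)_D$ in $C_D$, whose dimension is 3. Thus $CV\cap VC=T$, and we are done again.

\emph{Step 3: exactness.} Let $m>N$ and let $\xi\in A\otimes W_m$ satisfy $d^{N-1}\xi=0$. By (\ref{E}), $\xi\theta^{m-N}=d\eta$ with $\eta\in A\otimes W_D$. By Step 2, $\eta=\eta'\theta^{m-N}$ with $\eta'\in A\otimes(W_{m+1})_D$, and then $\xi=d\eta'$. Applying a $k$-linear retraction $D\to k$, we get $\xi\in d(A\otimes W_{m+1})$. This is exactness in even degrees. If $d\xi=0$, the same statement applied $N-1$ times gives $\xi\in d^{N-1}(A\otimes W_{m+N-1})$, which is exactness in odd degrees.
\end{proof}

\section{Division along a point module}
Let $M=\bigoplus_{s\geq0}M_s$ be a graded left $T(V)$-module annihilated by $\partial W$. Denote by $e:A\otimes V^m\otimes M_s\to A\otimes V^{m-1}\otimes M_{s+1}$ the map which lets the last letter act on $M$. It commutes with $d$.

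\begin{Lm}\label{div}
Let $\xi_0\in A_p\otimes W\otimes M_0$ satisfy $d^je^{N-j}\xi_0=0$ for $1\leq j\leq N-1$. There are elements $\xi_s\in A_{p-s}\otimes W\otimes M_s$ such that $d\xi_{s+1}=e\xi_s$ for all $s\geq0$. In particular $\xi_{p+1}=0$.
\end{Lm}
\begin{proof}
Given $\xi_0,\ldots,\xi_s$, the element $d^{N-1}e\xi_s$ equals $d^{N-1-s}e^{s+1}\xi_0$ if $s\leq N-2$, and $e^N\xi_{s-N+1}$ otherwise. Both vanish, so (\ref{E}) provides $\xi_{s+1}$.
\end{proof}

A finite sequence $\beta_1,\beta_2,\ldots$ in $V^*$ is \emph{admissible} if $(\partial W)\cdot\beta_{i+1}\cdots\beta_{i+N}=0$ for all $i$. It defines a module as above, in which $M_s=k$ and $v\in V$ acts from $M_{s-1}$ to $M_s$ by $\beta_s(v)$. The conclusion of Lemma~\ref{div} then reads
$$d\xi_{s+1}=\xi_s\cdot\beta_{s+1}.$$

Assume that $W=W(T)$ with $T$ recurrent of support $U$. Only the restrictions of the $\beta_s$ to $U$ matter, and we have two ways to construct admissible sequences.

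(a) Three multilinear forms on $(\mathbb P^1)^m$, $m\geq3$, have a common zero. So we may fix $\beta_1$ and find nonzero $\beta_2,\ldots,\beta_N$ in any given plane of $U^*$.

(b) An admissible sequence of length $i+N$ is extended by any form vanishing on the image of
$$\rho:T\longrightarrow U,\qquad t\longmapsto t\cdot\beta_{i+2}\cdots\beta_{i+N}.$$
Moreover $\rho$ vanishes on $W\cdot\beta_{i+1}$, because $W\subseteq VT$.

We call $\beta\in U^*$ \emph{good} if $w\mapsto w\cdot\beta$ is injective on $W$.

\begin{Po}\label{good}
Let $W=W(T)$ with $T$ recurrent of support $U$. Assume that all the nonzero elements of some plane of $U^*$ are good, and that every subspace of $U^*$ of codimension $\leq\dim T-\dim W$ contains a good element. Then $\delta_3$ is injective. This applies in particular if $\dim W=1$ and $\dim T\geq2$.
\end{Po}
\begin{proof}
By (a) and (b), there are arbitrarily long admissible sequences of good forms. If $\xi_0\in\ker\delta_3$ is homogeneous and nonzero, then all the $\xi_s$ of Lemma~\ref{div} are nonzero, a contradiction. If $\dim W=1$, then $\dim U=\dim T$ and every nonzero form is good, by Lemma~\ref{pot}.
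\end{proof}

\section{The case $\dim W=2$}
This section is devoted to the following result.

\begin{Po}\label{two}
If $R$ is right recurrent and $\dim W=2$, then $A$ is $N$-Koszul.
\end{Po}

By Lemma~\ref{confine}, we may assume that $S\neq0$.

\begin{Lm}
The space $R$ is recurrent.
\end{Lm}
\begin{proof}
Suppose that $S=kx^N$. Then $W=\spn{x^{N+1},w}$ with $w=vf+v_0x^N$ and $f\in R$, and $R=kx^N+w\partial$. So there is $\beta$ such that $\beta(x)=0$ and $w\cdot\beta=v(f\cdot\beta)\notin kx^N$. Since $f\in R$, we have $f=v(f\cdot\beta_0)+v'x^{N-1}$ for some $\beta_0\in V^*$ and $v'\in V$. Iterating this equality gives $f\in V^{N-1}x+v^{N-1}V$. Hence $w\cdot\beta\parallel v^N$, and $v^N\in S\setminus kx^N$, a contradiction.

Suppose that $\dim S=2$, so that $W\subseteq VS$. If $S=\spn{x^N,x^{N-1}b}$, then $R=W\partial\subseteq Vx^{N-1}$, which is false. So $S$ is recurrent by Lemma~\ref{small}, and $W(S)\neq W$. Thus $W(S)=kw_0$, and the support $U$ of $S$ is a plane by Lemma~\ref{pot}.

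We claim that $S$ contains an element of left or right rank one. If $W\not\subseteq US$, take $w\in W$ and $\gamma\in U^\perp$ with $f=\gamma\cdot w\neq0$. Then $f\in S$ and $f\partial\subseteq\gamma\cdot R$, which has dimension $\leq1$. If $W\subseteq US$, then $W$ is a pencil of $2\times2$ matrices, so it contains some $vf\neq0$ with $f\in S$. Either $f$ has right rank one, or the plane $v(f\partial)\subseteq R$ meets $S$. The claim follows.

Therefore $S_{(2)}$ is annihilated by some $\alpha\otimes\alpha'\neq0$ in $U^*\otimes U^*$. Let $\ker\alpha=kc$ and $\ker\alpha'=kv$. Then $\alpha\cdot w_0$ begins with $v$ and $w_0\cdot\alpha'$ ends with $c$. If $v\parallel c$, Lemma~\ref{overlap} gives an element of right rank one in $W\cap SV=kw_0$, which is impossible. Otherwise, no word of $w_0$ in the letters $v,c$ contains the factor $vc$. Then $\alpha\cdot w_0\parallel v^N$ and $v^{N+1}\in kw_0$, which is again impossible.
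\end{proof}

Let $U$ be the support of $R$. As $\partial W=W\partial=R$, the elements of $W$ of right rank one lie on at most one line, and the same holds on the left.

\begin{Lm}
If $W$ contains no element of left or right rank one, then $\delta_3$ is injective.
\end{Lm}
\begin{proof}
If $\dim U=2$, every nonzero form is good. If some $w\in W$ has left or right rank 3, then $\dim U=3$ by Lemma~\ref{pot}. At most three lines of $W$ then have smaller rank, so the forms which are not good lie on at most three lines. In both cases Proposition~\ref{good} applies.

It remains to exclude the case where $\dim U\geq3$ and all the nonzero elements of $W$ have both ranks equal to 2. By Kronecker's classification of matrix pencils~\cite[Chapter XII]{Ga}, the pencil $W\subseteq R\otimes U$ is then the sum of a $2\times1$ block and a $1\times2$ block, and so is $W\subseteq U\otimes R$. Thus $W$ has a basis $w_1,w_2$ such that
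$$w_i\equiv fc_i \pmod{Rc},\qquad w_i\equiv v_ig\pmod{vR},$$
where $f,g\in R$ are nonzero and $(c,c_1,c_2)$, $(v,v_1,v_2)$ are bases of $U$. Reducing both the first letter modulo $v$ and the last letter modulo $c$, we get $\bar f\bar c_i=\bar v_i\bar g$ for $i=1,2$. As $\bar v_1,\bar v_2$ are independent, both sides vanish. So $f=vu$ and $g=u'c$.

The reduction of $R=\partial W$ modulo $c$ in the last letter is $u\otimes U/kc$, and it contains the reduction $v\bar u$ of $f$. If $\bar u\neq0$, then $v\bar u=u\bar c'$ for some $c'$. This forces $u\parallel v^{N-1}$ and $v^{N+1}\in W$, which is excluded. So $u$ ends with $c$, and the reduction of $R_{(2)}$ modulo $c$ in the second letter is $c\otimes U/kc$. By the mirror argument, its reduction modulo $v$ in the first letter is $U/kv\otimes v$. Hence $\bar c\otimes U/kc=U/kv\otimes\bar v$, which forces $v\parallel c$. Now Lemma~\ref{overlap} applied to $g$ and $f$ gives an element of right rank one in $W$, a contradiction.
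\end{proof}

From now on we assume, up to passing to $A^{op}$, that $W=\spn{w_1,w_2}$ with $w_1=fc$.

\begin{Lm}
The element $f$ has left rank one.
\end{Lm}
\begin{proof}
Suppose not. The space $R_c=R\cap V^{N-1}c$ contains $(\partial f)c$ and is not $R$, so $\dim R_c=2$. Denote by a bar the reduction of the last letter modulo $c$. The space $\bar R=\partial\bar w_2$ is a line $k\bar t$, so $\bar w_2=v\bar t$ for some $v\in V$.

Let $\alpha\in c^\perp$. Then $w_2\cdot\alpha=v(\bar t\cdot\alpha)\in R$. If this element is not in $R_c$, its reduction is a nonzero multiple of $\bar t$. By iteration $\bar t$ begins with $v^{N-1}$, so that $w_2\cdot\alpha\parallel v^N$. Then $v^{N+1}\in W$, so $w_1\parallel v^{N+1}$, contrary to our assumption.

Hence $W\cdot\alpha\subseteq R_c$ for all $\alpha\in c^\perp$, which means that $c^\perp\otimes c^\perp$ annihilates $R_{(2)}$. So the nonzero space $c^\perp\cdot W\subseteq R$ consists of elements beginning with $c$. By Lemma~\ref{overlap}, every nonzero $t\in R_c$ gives an element $tc'\in W$ of right rank one. Thus $R_c\subseteq kf$, a contradiction.
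\end{proof}

We can therefore write
$$w_1=vuc,\qquad f=vu\in R,\qquad g=uc\in R.$$
Modulo $fV$, the element $w_2$ has right rank 2. If $\dim U>2$, some $w=w_2+\lambda w_1$ has right rank 3, so $\dim U=3$ by Lemma~\ref{pot}. The automorphism $\sigma$ attached to $w$ preserves $W$, hence the line $kw_1$. Thus $f$ and $g$ are eigenvectors of $\sigma^{\otimes N}$. Three lemmas now complete the proof of Proposition~\ref{two}.

\begin{Lm}
If $f\parallel g$, then the hypotheses of \emph{Lemma~\ref{power}} hold.
\end{Lm}
\begin{proof}
Here $W=\spn{x^{N+1},w}$ and $R=\spn{x^N,f_1,f_2}$, with
$$w=v_0x^N+v_1f_1+v_2f_2=x^Nc_0+f_1c_1+f_2c_2 .$$
Both $C'=\spn{v_1,v_2}$ and $C=\spn{c_1,c_2}$ are planes. We claim that $zC'=0$ implies $z=0$ in $A$. The claim gives $\ker\delta_3\subseteq A\otimes x^{N+1}$, and together with (\ref{E}) it gives $\ann(x^{N-1})=Ax$. So suppose that $0\neq z\in A_p$ and $zC'=0$.

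Assume first that $\dim U=2$. Apply Lemma~\ref{div} to $M=A$ and $\xi_0=z\otimes w\otimes1$. The $w$-components $\zeta_s\in A\otimes A$ of the $\xi_s$ satisfy $\zeta_{s+1}(v_i\otimes1)=(1\otimes c_i)\zeta_s$. Since $\zeta_{p+1}=0$, all the products of $p+1$ elements of $U$ vanish in $A$. So the retract $B=T(U)/(R)$ of $A$ is finite-dimensional. The complex
$$B\otimes W\longrightarrow B\otimes R\longrightarrow B\otimes U\longrightarrow B$$
is a direct summand of the analogous complex for $A$, so it is exact at both middle terms. Its Euler characteristic is zero and its last cokernel is $k$, so its first kernel has dimension 1. But this kernel contains $B_{\rm top}\otimes W$, which is absurd.

Assume now that $\dim U=3$, and take $w$ of rank 3. Define $\gamma\in U^*$ by $\gamma\cdot w=x^N$. Then $C'=\ker\gamma$, and $C=\ker\gamma$ by Lemma~\ref{pot}. We construct long admissible sequences such that $\beta_1(x)=0$ and $\beta_s|_C\neq0$ for all $s$. The first $N$ terms are given by (a). In (b), we need $C\not\subseteq\rho(R)$. The map $\rho$ kills $w\cdot\beta_{i+1}\notin kx^N$. If it also kills $x^N$, its rank is $\leq1$. If it does not, its rank is $\leq2$, and $\gamma$ does not vanish on $\rho(R)$ because $\gamma\cdot R=(\gamma\cdot w)\partial=kx^{N-1}$. So $C\not\subseteq\rho(R)$ in both cases.

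As $\gamma\cdot w\cdot\beta_1=0$, we have $d(z\otimes w\cdot\beta_1)=0$, and Lemma~\ref{div} applies to $\xi_0=z\otimes w$. The $w$-components satisfy $z_{s+1}v_i=\beta_{s+1}(c_i)z_s$. They are all nonzero, a contradiction.
\end{proof}

The induction in the next proof is in the spirit of the quadratic one-relator argument of~\cite{DV} and~\cite[Section 5]{B2}.

\begin{Lm}
If $f\nparallel g$ and $\dim U=2$, then $\delta_3$ is injective.
\end{Lm}
\begin{proof}
Let $U=\spn{v,y}$ and $w_2=vr_1+yr_0$, so that $(g,r_1,r_0)$ is a basis of $R$. We have
$$d(z_1\otimes w_1+z_2\otimes w_2)=z_1v\otimes g+z_2v\otimes r_1+z_2y\otimes r_0 .$$
It suffices to prove that $\ann(v)=0$. Otherwise let $z\in\ann(v)$ be nonzero of least degree $p$. Define a linear map $\pi:R\to W$ by $\pi(g)=w_1$, $\pi(r_1)=w_2$, $\pi(r_0)=0$. Right multiplication by $v$ is injective in degrees $<p$. So the above formula and (\ref{E}) give the following fact.

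($*$) If $0\neq z'\otimes t\in\ker\delta_2$ with $\deg z'\leq p$, then $\pi(t)\neq0$ and $z'\otimes t=d(z''\otimes\pi(t))$, where $z''$ is the unique solution of $z''v=z'$.

Since $d(z\otimes f)=0$, we get $z\otimes f=d(z'\otimes w')$ with $w'=\pi(f)$. As $f\nparallel g$, we have $w'\nparallel w_1$, so $w'\partial$ is a plane. For $t\in w'\partial$ we have $d^2(z'\otimes t)=0$. By ($*$), $\pi$ maps $w'\partial$ onto $W$, and $z'\otimes t=d(z''\otimes\pi(t))$ with $z''\neq0$ independent of $t$. So $d^3$ vanishes on $z''\otimes W$, hence on $z''\otimes R$. Since $N\geq4$, we get $z''\otimes r_0\in\ker\delta_2$. This contradicts ($*$).
\end{proof}

\begin{Lm}\label{golden}
If $f\nparallel g$ and $\dim U=3$, then $\delta_3$ is injective.
\end{Lm}
\begin{proof}
\emph{Step 1: the form of the relations.} We have $v\nparallel c$, since otherwise Lemma~\ref{overlap} would give $gc'\in W$ and $g\parallel f$. Take $w$ of rank 3 and define $\gamma,\gamma'\in U^*$ by $\gamma\cdot w=g$, $\gamma'\cdot w=f$. By Lemma~\ref{pot}, $w\cdot\gamma=\mu g$ and $w\cdot\gamma'=\mu'f$ with $\mu\mu'\neq0$.

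Computing $\gamma\cdot w\cdot\gamma$ in two ways gives $\gamma(c)u=\mu(\gamma\cdot u)c$. If $\gamma(c)\neq0$, then $u\parallel c^{N-1}$ by iteration, so that $w_1\parallel c^{N+1}$ and $f\parallel g$. Hence $\gamma(c)=0$ and $\gamma\cdot u=0$. In the same way $\gamma'(v)=0$ and $u\cdot\gamma'=0$. Computing $\gamma\cdot w\cdot\gamma'$ gives $\gamma'(c)=\mu'\gamma(v)$. These scalars are nonzero, since $v$ and $c$ cannot both lie on the line $kx=\ker\gamma\cap\ker\gamma'$.

Put $a=c$ and $b=v$. Then $(x,a,b)$ is a basis of $U$, and for the dual basis
$$a^*\cdot w\parallel bu\parallel w\cdot a^*,\qquad b^*\cdot w\parallel ua\parallel w\cdot b^* .$$
So in $R_{(2)}$ the letter $a$ is always followed by $b$, and $b$ is always preceded by $a$. No word of $u$ or of $h=x^*\cdot w$ begins with $b$ or ends with $a$. Thus $u$ and $h$ are polynomials in $x$ and $y=ab$. Subtracting a multiple of $w_1$ from $w$ and rescaling $u$, we obtain
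\begin{equation}\label{quiv}
R=\spn{bu,\,ua,\,h},\qquad w_1=bua,\qquad w_2=yu+xh=q\,uy+q'hx,\qquad qq'\neq0 .
\end{equation}

\emph{Step 2: admissible sequences.} We look for $\beta_s=x_sx^*+a_sa^*+b^*$, where the pairs $P_s=(x_s,a_s)$ are nonzero and $P_1=(1,0)$. It suffices that all the scalars
$$u_i=u\cdot\beta_{i+1}\cdots\beta_{i+N-1},\qquad h_i=h\cdot\beta_{i+1}\cdots\beta_{i+N}\qquad(i\geq0)$$
vanish. Consider a polynomial in $x,y$ of degree $m\geq1$, contracted so that its first letter meets $\beta_j$. The result is a linear form in $P_j$. The coefficient of $x_j$ is of the same kind with $(m-1,j-1)$, and that of $a_j$ with $(m-2,j-2)$.

Choose $P_2,\ldots,P_{N-3}$ arbitrarily. The determinant $\Delta$ of the two linear forms $u_1,h_0$ in $P_N$ is a linear form in $P_{N-1}$. Its two coefficients are homogeneous of degrees 2 and 1 in $P_{N-2}$, and those of $u_0$ are homogeneous of degrees 1 and 0. So the determinant of $\Delta$ and $u_0$ is a quadratic form in $P_{N-2}$. As $N-2\geq2$, we can choose $P_{N-2}$, then $P_{N-1}$, then $P_N$, so that $u_0=u_1=h_0=0$.

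Suppose that $P_1,\ldots,P_{i+N}$ are chosen. The pair $P_{i+N+1}$ must annihilate the linear forms $u_{i+2}$ and $h_{i+1}$. Contracting (\ref{quiv}) and using $u_i=h_i=0$, we get
\begin{equation}\label{syz}
q\,a_{i+2}u_{i+2}+q'x_{i+1}h_{i+1}=0
\end{equation}
identically in $P_{i+N+1}$. So there is a nonzero solution unless $a_{i+2}=x_{i+1}=0$. In that case $i\geq1$ and $a_{i+1}\neq0$. Moreover $h_i$ vanishes identically in $P_{i+N}$, because every word of $h$ ends with $x$ or $y$. By (\ref{syz}) for $i-1$, so does $u_{i+1}$. We may therefore change $P_{i+N}$ freely. The determinant of $u_{i+2},h_{i+1}$ is a linear form in $P_{i+N}$, so we can make it vanish and continue.

\emph{Step 3: division.} We have
$$d(z\otimes w_2+z'\otimes w_1)=za\otimes bu+zx\otimes h+z'b\otimes ua .$$
If $\delta_3$ is not injective, there is a homogeneous $z\neq0$ such that $zx=zab=0$. Indeed, either $zx=za=0$ for some $z\neq0$, or $z'b=0$ for some $z'\neq0$. In the latter case, (\ref{E}) applied to $z'\otimes bu$ gives $z'=za$ with $zx=0$.

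Lemma~\ref{div} applies to $\xi_0=z\otimes w_2$, since $d^2\xi_0=0$ and $u_0=0$. Writing $\xi_s=z_s\otimes w_2+z'_s\otimes w_1$, we get
$$z_{s+1}x=q'x_{s+1}z_s,\qquad z_{s+1}a=a_{s+1}z'_s,\qquad z'_{s+1}b=qz_s .$$
As $x_1\neq0$, induction shows that $z_s$ and $z'_s$ are nonzero for all $s\geq1$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}
By symmetry and by Lemma~\ref{confine}, we may assume that $\dim S'\geq\dim S\geq1$.

\begin{Po}
If $\dim S'=1$, then $A$ is $N$-Koszul.
\end{Po}
\begin{proof}
Here $S=S'=kx^N$. By Lemmas~\ref{confine} and~\ref{power}, it suffices to prove that $\ann(x^{N-1})=Ax$. This follows from (\ref{E}) if $W=kx^{N+1}$, so assume the contrary.

We have $W_{N+2}\subseteq V^2x^N\cap x^NV^2$, hence $W_{2N-1}=kx^{2N-1}$. By Lemma~\ref{overlap}, \emph{no element of $R\setminus kx^N$ begins or ends with $x$}. In particular $W\cap Vx^N=W\cap x^NV=kx^{N+1}$. So $\partial W=\spn{x^N,f}$ and $W\partial=\spn{x^N,g}$ are planes. They are distinct, since otherwise they would be recurrent. Each $w\in W$ can be written
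$$w=vf+v_0x^N=gv'+x^Nv_0',$$
and both $w\mapsto v$ and $w\mapsto v'$ have kernel $kx^{N+1}$.

Let $w\notin kx^{N+1}$ and assume that $v'\nparallel x$. Contracting on the right with a form which kills $v'$ but not $x$, we get $v_0\in\spn{v,x}$. So $w\equiv vf_w$ modulo $x^{N+1}$, where $f_w\in f+kx^N$. Moreover $v\nparallel x$, since otherwise $g$ would begin with $x$. By symmetry, $v\parallel x$ if and only if $v'\parallel x$. When they are not proportional to $x$, we have $vf_w=g_wv'+\lambda x^{N+1}$ with $g_w\in g+kx^N$. Reducing the first letter modulo $v$ and the last modulo $v'$ gives $\lambda=0$, so that $f_w$ ends with $v'$.

\emph{First case: $v'\nparallel x$ for some $w$.} We may assume that $f=uv'$. If $\dim W\geq3$, there is $\tilde w$ whose $\tilde v'$ is proportional neither to $x$ nor to $v'$. Then $uv'+\lambda x^N$ ends with $\tilde v'$ for some $\lambda$. This forces $u\parallel x^{N-1}$, so $f$ begins with $x$, a contradiction. Thus $W=\spn{x^{N+1},vf}$, and (\ref{E}) gives $\ann(x^{N-1})=Ax$.

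\emph{Second case: $v'\parallel x$ for all $w$.} Then $W=\spn{x^{N+1},w}$, and after rescaling $w=xf+yx^N=gx+x^Ny'$. Hence there is $u\in V^{N-1}$ such that
$$f=ux+x^{N-1}y',\qquad g=xu+yx^{N-1}.$$
By (\ref{E}), $\ann(x^{N-1})=Ax+\ann(x)y$. Suppose that $tx^j=0$ with $j\leq N-2$, and write $t\otimes x^N=d\eta$. The right contractions of $\eta$ lie in $\ker\delta_2\subseteq A\otimes\partial W$. As $g\notin\partial W$, we get $\eta\in A\otimes x^{N+1}$ and $t\in Ax$. It follows that
$$\ann(x)\subseteq\ann(x^{N-1})x^{N-2}=Ax^{N-1}+\ann(x)yx^{N-2}.$$

Let $z\in\ann(x)$. The relation $g$ gives $zyx^{N-1}=0$, and then $f$ gives $zyux=0$. So $zyu=z_1x^{N-1}+z_2yx^{N-2}$ with $z_2x=0$. Consequently
$$zy\otimes f-z_1\otimes x^N-z_2\otimes g\in\ker\delta_2 .$$
The $f$-component of any element of $\operatorname{im}\delta_3$ lies in $Ax$. So $zy\in Ax$, and $\ann(x^{N-1})=Ax$.
\end{proof}

\begin{Po}
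If $\dim S'=2$, then $A$ is $N$-Koszul.
\end{Po}
\begin{proof}
We have $W\subseteq S'V$. If $S'$ is recurrent, then $S=S'$ and $W=W(S')$. If $\dim W=1$, we apply Proposition~\ref{good}. Otherwise $S'$ is regular, and we apply Proposition~\ref{regular}.

If $S'$ is not recurrent, then $S'=\spn{x^N,ax^{N-1}}$, which is regular, and $\partial W\subseteq R\cap x^{N-1}V$. If this intersection is $kx^N$, then $W=W(S')$ and Proposition~\ref{regular} applies. If not, $R=\spn{x^N,ax^{N-1},x^{N-1}b}$ is monomial in a suitable basis. A monomial algebra satisfying (\ref{ec}) is $N$-Koszul~\cite[Proposition 3.8]{B1}.
\end{proof}

\begin{Po}
If $S'=R$, then $A$ is $N$-Koszul.
\end{Po}
\begin{proof}
If $\dim W=1$, use Lemma~\ref{pot} and Proposition~\ref{good}. If $\dim W=2$, use Proposition~\ref{two}. So assume that $\dim W\geq3$ and that $R$ is not regular. As $W\partial=R$, a subspace violating (\ref{reg}) must be a line $kf$ such that $W\cap fV=fU_0$ is a hyperplane of $W$. Since $\dim U_0\geq2$ and $(\partial f)U_0\subseteq R$, we have $f=vu$ and $uU_0\subseteq R$.

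Suppose that $u$ is not a multiple of a power of a vector. Then $uV\cap Vu=0$, so $R=uU_0\oplus kf$. Take $w\in W\setminus fV$. It can be written $w=ut+fc$, where $t\in V^2$ has rank 2 because $W\partial=R$. As $w\in VR$, we have $ut-c'vu\in VuV$ for some $c'\in V$. Gerasimov's theorem~\cite{Ge}, \cite[Theorem 2.4]{B2}, applied to the single relation $u$, asserts that the triple $(uV^2,VuV,V^2u)$ is distributive. Since $VuV$ meets the other two spaces trivially, we get $ut=c'vu$. If $\deg u\geq2$, then $u=c'vu_1$ and $u_1t=c'vu_1$. Repeating this until the degree is 0 or 1, we find that $t$ has rank one, a contradiction.

So we may take $u=x^{N-1}$, and $R$ contains some $x^{N-1}b$ with $b\nparallel x$. Put $G=x^{N-1}V+Vx^{N-1}$. Then $R\not\subseteq G$, because $x^{N-2}b\in\partial R\subseteq R\partial$ whereas $G\partial\subseteq Vx^{N-2}$. Hence $R\cap G=x^{N-1}U_0$ is a plane. It contains $f$, so $f\parallel x^N$ and this plane is left recurrent. It is not $\partial W$, since this would give $R=W\partial\subseteq Vx^{N-1}$. Thus $R$ is left recurrent.

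If $R$ were not regular for $A^{op}$, the mirror argument would give a plane $U_0'x'^{N-1}\subseteq R$. It meets $x^{N-1}U_0$, so $x'\parallel x$, and the two planes span $R$. This contradicts $R\not\subseteq G$. So Proposition~\ref{regular} applies to $A^{op}$.
\end{proof}

In each case, either $\delta_3$ is injective for $A$ or $A^{op}$, or all the spaces $W_m$ are nonzero. This gives the assertion on the global dimension, and Theorem~\ref{main} is proved.

\section{Counterexamples}
We drop the standing assumptions of Section 2. It is convenient to use quivers, with paths composed from left to right. Assume that the arrows of a quiver $Q$ form a basis of $V$, and that $R$ is spanned by combinations of paths having the same source and the same target. Put $J=kQ/(R)$, and let $K(J)$ be its Koszul complex, with tensor products taken over the algebra of vertices.

The ideal $(R)$ of $T(V)$ is homogeneous for the set of positions at which a word fails to be a path. Cut each word at the last such position. We see that, in degrees $\geq1$, the Koszul complex of $A$ is a direct sum of shifted copies of the complexes $e_jK(J)$, and that each vertex $j$ occurs. So (\ref{E}) and Koszulity can be tested on $J$. In particular, adding a new vertex with a loop $t$ and the relation $t^N$ changes neither property. It is thus enough to prove Theorem~\ref{sharp} (i) for $r=4$.

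\begin{proof}[Proof of Theorem~\ref{sharp} (i)]
Take loops $s$ at a vertex 1 and $t$ at a vertex 2, two arrows $y,y'$ from 1 to 2, and a path $u$ of length $N-1$ from 1 to 2 through $N-2$ new vertices. The relations are
$$s^N,\qquad t^N,\qquad f=ut+s^{N-1}y',\qquad g=su+yt^{N-1},$$
and $w=sf+yt^N=gt+s^Ny'$ lies in $W$. The space $M=e_1Je_2$ is the module over $\Gamma=k[s,t]/(s^N,t^N)$ with generators $u,y,y'$ and relations $f,g$. The relations of $M/Mt^{N-1}$ do not involve $y$, so
\begin{equation}\label{nz}
s^{N-1}yt^{N-2}\notin Mt^{N-1}.
\end{equation}

Only the part of $K(J)$ going from 1 to 2 can fail to be exact. Let $m\otimes t^N+p\otimes f+q\otimes g\in\ker\delta_2$, with $m\in M$ and $p,q\in k[s]/(s^N)$. This means that
$$ps^{N-1}=0,\qquad qs=0,\qquad mt^{N-1}+pu+qyt^{N-2}=0 .$$
Since $\delta_3(1\otimes w)=s\otimes f+y\otimes t^N$, we may assume that $p=0$. Then $q=0$ by (\ref{nz}), and $mt^{N-1}=0$.

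Write $m\equiv m_1u+m_2y+m_3y'$ modulo $Mt$, with $m_i\in k[s]/(s^N)$. There are $F=\sum F_jt^j$ and $G=\sum G_jt^j$ in $\Gamma$ such that
$$m_1t^{N-1}=Ft+Gs,\qquad m_2=G_0,\qquad m_3t^{N-1}=Fs^{N-1}.$$
Hence $m_2s=0$, $m_3\in ks^{N-1}$ and $F_{N-2}\in(s)$, so that $m_1=F_{N-2}+G_{N-1}s\in(s)$. As $su$ and $s^{N-1}y'$ lie in $Mt$, we get $m\in Mt+ks^{N-1}y$. Thus $m\otimes t^N\in\delta_3(M\otimes t^{N+1}+ks^{N-1}\otimes w)$. This proves (\ref{E}), and it shows that $W=\spn{s^{N+1},t^{N+1},w}$.

Comparing the coefficients of $s^2ut$ and $sut^2$ in $VW\cap WV$, we find $W_{N+2}=\spn{s^{N+2},t^{N+2}}$, hence $W_{2N}=\spn{s^{2N},t^{2N}}$. The element $s^{N-1}yt^{N-2}\otimes t^{N+1}$ lies in $\ker\delta_3$, since $s^{N-1}yt^{N-1}=-s^Nu=0$. By (\ref{nz}), it is not in $\operatorname{im}\delta_4$.
\end{proof}

The next two examples have the form (\ref{quiv}), so they show that the hypothesis $N\geq4$ is essential in Lemma~\ref{golden}. They are self-injective Jacobian algebras, in the sense of~\cite{HI}. Closely related algebras occur in~\cite{BBK,ER,HI}, and we claim no novelty for the algebras themselves.

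\begin{proof}[Proof of Theorem~\ref{sharp} (ii) and (iii)]
Take a loop $x$ at a vertex 1 and arrows $a:1\to2$, $b:2\to1$, and put $y=ab$. Let $u,h$ be polynomials in $x,y$, of degrees $N-1$ and $N$, such that $w_2=yu+xh=uy+hx$. Put $R=\spn{bu,ua,h}$ and $w_1=bua$. Suppose that $J$ is finite-dimensional. Then the complex
$$e_jJ\otimes\spn{w_1,w_2}\longrightarrow e_jJ\otimes R\longrightarrow e_jJ\otimes V\longrightarrow e_jJ$$
has Euler characteristic zero. Its homology is $k$ in degree 0, zero in degree 1, and the socle of $e_jJ$ in degree 3. So if both socles are one-dimensional, then (\ref{E}) holds and $W=\spn{w_1,w_2}$. If moreover neither socle has degree $N-1$, then $W_{2N}=0$ while $\ker\delta_3\neq0$, so $A$ is not $N$-Koszul.

For $N=2$, take $u=x$ and $h=x^2+y$. Then $e_1J=\spn{e_1,x,a,x^2}$ and $e_2J=\spn{e_2,b,ba}$, with socles $kx^2$ and $kba$.

For $N=3$, take $u=y+x^2$ and $h=xy+yx-2x^3$. The algebra $B=e_1Je_1$ is $k\langle x,y\rangle/(h,yu,uy)$. Put $z=y-x^2$. Then $h=xz+zx$, and modulo $h$ we have $yu=uy=z^2+3x^2z+2x^4$. The commutator of $x$ with this element is $6x^3z$. So $B$ is defined by the confluent system
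$$zx=-xz,\qquad z^2=-3x^2z-2x^4,\qquad x^3z=0,\qquad x^7=0,$$
and has the basis $1,x,\ldots,x^6,z,xz,x^2z$. The spaces $Bu$ and $uB$ have the bases
$$x^iu=x^iz+2x^{i+2},\qquad ux^i=(-1)^ix^iz+2x^{i+2}\qquad(0\leq i\leq4).$$
Hence $e_1Je_2\cong B/Bu$ has the basis $x^ia$, and $e_2Je_1\cong B/uB$ has the basis $bx^i$, for $0\leq i\leq4$. The space $e_2Je_2\cong k\oplus B/(Bu+uB)$ has the basis $e_2$ and $bx^ia$, for $i=0,1,2,4$.

The elements of $B$ killed by $a$ form $Bu$, and $x^iux\neq0$ for $i\leq3$. We have $x^iab=x^iz+x^{i+2}\neq0$ for $i\leq4$. So the socle of $e_1J$ is $kx^6$. Next, $e_2b\neq0$, $bx^ix\neq0$ for $i\leq3$, and $bx^4a\neq0$. Finally $bx^iab=(1-2(-1)^i)bx^{i+2}\neq0$ for $i\leq2$. So the socle of $e_2J$ is $kbx^4a$.
\end{proof}

We finish by showing that (\ref{E}) cannot be replaced by (\ref{ec}), nor by exactness in any fixed range of degrees. The device of a parameter equal to a power of another one comes from~\cite{FGL}.

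\begin{Po}\label{nofinite}
Let $N\geq3$, $m\geq1$, and let $q\in k^\times$ have order $>m$. Let $A$ be generated by $x,y,s,t$ with the two relations
$$f=xs^{N-2}y-q\,ys^{N-2}x,\qquad g=(x-y)t^{N-2}(x-q^my).$$
Then $W=0$, and the least degree in which $\ker\delta_2\neq0$ is $(m+1)(N-1)+N$. So $A$ satisfies \emph{(\ref{E})} below that degree and is not $N$-Koszul.
\end{Po}
\begin{proof}
Put $\sigma=s^{N-2}$ and $\tau=t^{N-2}$. Since $\ker\delta_1=\operatorname{im}\delta_2\subseteq A\otimes\spn{x,y}$, the map $(z,z')\mapsto z\sigma+z'\tau$ is injective on $A\oplus A$. We have
$$\delta_2(z\otimes f+z'\otimes g)=\bigl(z'(x-y)\tau-qzy\sigma\bigr)\otimes x+\bigl(zx\sigma-q^mz'(x-y)\tau\bigr)\otimes y .$$
So $\ker\delta_2$ is defined by $zx=zy=0$ and $z'(x-y)=0$. Put $I_j=\ann(x-q^jy)$. It suffices to show that the least degree of $I_0$ is $(m+1)(N-1)$.

The same formula and $\ker\delta_1=\operatorname{im}\delta_2$ give $I_j=I_{j+1}y\sigma$ for $0\leq j<m$, and $I_m=I_{m+1}y\sigma+A(x-y)\tau$. So $I_0$ vanishes below degree $(m+1)(N-1)$. If $z\in I_j$ and $zy\sigma=0$, then $zy=zx=0$ and $z\in I_0$. Therefore the elements $(x-y)\tau(y\sigma)^i\in I_{m-i}$ are nonzero for $0\leq i\leq m$.
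\end{proof}

Several questions remain. For two relations, Marcos and Volkov~\cite{MV2} also show that the Hilbert series identity of $N$-Koszul algebras implies Koszulity. We do not know whether this holds for three relations of degree $N\geq4$. The algebra of Theorem~\ref{sharp} (i) has $W_m\neq0$ for all $m$. Does (\ref{E}) imply Koszulity for any number $r$ of relations, when $W_{2N}=0$ and $N$ is large compared with $r$? Finally, is (\ref{E}) decidable for two or three relations?

\end{document}
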